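\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Ac}{{\mathcal{A}^c}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{\hat\beta^{\mathrm{oracle}}}
\newcommand{\bi}{\hat\beta^{\mathrm{initial}}}
\newcommand{\bs}{\beta^{\star}}
\newcommand{\Ss}{\Sigma^{\star}}
\newcommand{\Ts}{\Theta^{\star}}

\title{A short proof of the strong oracle optimality\\
of folded concave penalized estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fan, Xue and Zou showed that the local linear approximation algorithm,
started near the true parameter, reaches the oracle estimator in one step and
stays there, outside three exceptional events. We obtain both assertions,
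under the original hypotheses, from one chain of inequalities. This condenses
an argument that was already brief. The larger simplification is in bounding
the exceptional probabilities. For logistic regression and precision matrix
estimation, one minimization over a cube replaces two applications of
Brouwer's theorem and gives the same constants. For quantile regression, a
union bound over the interpolated observations replaces the empirical process
estimates and gives sharper bounds for standardized designs.
\end{abstract}

\section{Introduction}

Folded concave penalties such as the SCAD [\citet{FL01}] and the MCP
[\citet{Z10}] are used in sparse estimation because they do not shrink large
coefficients. The price is a nonconvex objective, so a useful theory has to
describe the point that an algorithm actually returns. A common choice is the
local linear approximation (LLA) algorithm of \citet{ZL08}, which solves a
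sequence of weighted $\ell_1$ problems.

\citet{FXZ14}, henceforth FXZ, proved that two LLA iterations converge to the
oracle estimator with probability at least $1-\delta_0-\delta_1-\delta_2$.
Here $\delta_0$ concerns the initial estimator, while $\delta_1$ and
$\delta_2$ concern only the oracle. Later work has weakened the requirement
on the initial estimator by running more iterations under curvature
conditions on the loss [\citet{FLSZ18}, \citet{TWZ22}]. Some requirement is
needed, since LLA started at the LASSO can stop at a wrong local minimum
[\citet{KSV26}].

The argument of FXZ has two parts. The first is deterministic and treats the
first iteration and the fixed point in turn. The second, which fills most of
their proofs, bounds $\delta_1$ and $\delta_2$ in four models. It applies
Brouwer's fixed point theorem separately to logistic regression and to
precision matrices, in the manner of \citet{RWRY11}. For quantile regression
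it uses Knight's identity, a further three-term decomposition of the score,
and a uniform deviation lemma of \citet{WWL12}.

In this paper we shorten both parts. The main theorem follows from one
observation: the LLA step is constant on a set that contains both the initial
estimator and the oracle. We claim only a modest gain here. The subgradient
inequality behind the observation is the one FXZ use, and it is the classical
argument for exact penalties [\citet{B75}, \citet{FT07}]. The change of method
is in the second part, and it rests on two facts.
\begin{enumerate}
\item[(1)] If a Newton step from the minimizer of a smooth loss over a cube
stays in the cube, then the gradient vanishes there. This removes Brouwer's
theorem. The estimate that keeps the step in the cube is the one in
\citet{RWRY11} and FXZ. Treating several models through one smoothness
condition follows \citet{LSRC14}, who study $\ell_1$ penalties.
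\item[(2)] A quantile regression fit with $s$ coefficients is determined by
$s$ observations [\citet{KB78}], and conditioning on these leaves the others
independent. This is the sample compression argument of \citet{LW86}; see
\citet{AHKS18} for compression in least absolute deviation regression.
\end{enumerate}
The main theorem needs no outside result. In the examples, the only
probabilistic inputs are standard tail bounds for a single sum of independent
variables.

We write $\|\cdot\|_{\max}$ and $\|\cdot\|_{\min}$ for the largest and
smallest absolute entry of a vector or matrix, and $\|U\|_{\ell_\infty}$ for
the largest absolute row sum of a matrix $U$. Subscripts that are index sets
denote subvectors and submatrices.

\section{Main results}

Let $\bs\in\R^p$ have support $\A$ of size $s\ge1$, and let
$\ell_n:\R^p\to(-\infty,\infty]$ be a convex loss, not necessarily
differentiable. As in FXZ, the oracle estimator $\bo$ is assumed to be the
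unique minimizer of $\ell_n$ subject to $\beta_\Ac=0$, and
$g=\nabla\ell_n(\bo)$ denotes a subgradient at $\bo$ with $g_\A=0$.

Of the conditions (i)--(iv) that FXZ place on the penalty $P_\lambda$, we use
only that
\begin{equation}\label{pen}
P_\lambda'(t)\ge a_1\lambda\quad(0\le t\le a_2\lambda),
\qquad P_\lambda'(t)=0\quad(t\ge a\lambda),
\end{equation}
where $\lambda>0$, $a_1>0$, $a>a_2>0$ and $P'_\lambda(0)=P'_\lambda(0+)$. The
LLA algorithm starts at $\bi$ and repeats the step
\begin{equation}\label{step}
b\ \longmapsto\ \arg\min_\beta\Big\{\ell_n(\beta)+\sum_j
P_\lambda'(|b_j|)\,|\beta_j|\Big\}.
\end{equation}
Put $a_0=\min\{1,a_2\}$ and consider the events
\[
E_0=\{\|\bi-\bs\|_{\max}\le a_0\lambda\},\quad
E_1=\{\|g\|_{\max}<a_1\lambda\},\quad
E_2=\{\|\bo_\A\|_{\min}>a\lambda\}.
\]
Let $\delta_k=\Pr(E_k^c)$. The signal strength condition is
\begin{enumerate}
\item[(A0)] $\|\bs_\A\|_{\min}>(a+1)\lambda$.
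\end{enumerate}
The following is the main result of FXZ. It comprises their Theorems 1--2 and
Corollaries 1--2.

\begin{theorem}\label{main}
Let the penalty satisfy \eqref{pen}.
\begin{enumerate}
\item[(a)] Under \textup{(A0)}, on $E_0\cap E_1$, the step \eqref{step} from
$\bi$ has the unique solution $\bo$.
\item[(b)] On $E_1\cap E_2$, the step \eqref{step} from $\bo$ has the unique
solution $\bo$.
\item[(c)] Under \textup{(A0)}, the first iterate is $\bo$ with probability
at least $1-\delta_0-\delta_1$. With probability at least
$1-\delta_0-\delta_1-\delta_2$, so are all later iterates.
\end{enumerate}
\end{theorem}

The complete proof is in Section~\ref{pf-main}. To apply the theorem one
needs bounds on $\delta_1$ and $\delta_2$, and for smooth losses these can be
obtained once for all models. From now on assume (A0), and put
\[
r=\|\bs_\A\|_{\min}-a\lambda>\lambda,\qquad
\mathbb C(R)=\{\Delta:\ \Delta_\Ac=0,\ \|\Delta\|_{\max}\le R\}.
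\]
The smoothness condition is as follows.
\begin{enumerate}
\item[(H)] There are nonrandom $R\in(0,\infty]$, $L>0$ and a $p\times p$
matrix $H$, with $H_{\A\A}$ symmetric positive definite, such that for every
$\Delta\in\mathbb C(R)$ the loss is differentiable at $\bs+\Delta$ and
\[
\|\nabla\ell_n(\bs+\Delta)-\nabla\ell_n(\bs)-H\Delta\|_{\max}
\le L\|\Delta\|_{\max}^2 .
\]
\end{enumerate}
Define
\[
K=\|H_{\A\A}^{-1}\|_{\ell_\infty},\qquad
\tilde K=\|H_{\Ac\A}H_{\A\A}^{-1}\|_{\ell_\infty},\qquad
\eta_0=\min\Big\{\frac R{2K},\frac1{4K^2L}\Big\}.
\]

\begin{theorem}\label{smooth}
Assume \textup{(H)}. If $\eta:=\|\nabla_\A\ell_n(\bs)\|_{\max}\le\eta_0$, then
\begin{equation}\label{det}
\|\bo-\bs\|_{\max}\le2K\eta,\qquad
\|g\|_{\max}\le\|\nabla_\Ac\ell_n(\bs)\|_{\max}+(2\tilde K+1)\eta .
\end{equation}
Consequently, if $\Pr(|\nabla_j\ell_n(\bs)|\ge t)\le T(t)$ for all $j$ and
all $t>0$, then
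\begin{equation}\label{prob}
\delta_1\le s\,T\Big(\min\Big\{\eta_0,\frac{a_1\lambda}{4\tilde K+2}\Big\}\Big)
+(p-s)\,T\Big(\frac{a_1\lambda}2\Big),\qquad
\delta_2\le s\,T\Big(\min\Big\{\eta_0,\frac r{2K}\Big\}\Big).
\end{equation}
\end{theorem}

\begin{remark}
The proof constructs a restricted minimizer whenever $\eta\le\eta_0$. Thus
\eqref{prob} also covers samples for which the oracle does not exist, as can
happen in logistic regression. The term $\delta_0$ depends only on the
initial estimator. Bounds on it, such as those given by FXZ for the LASSO and
the CLIME, enter Theorem~\ref{main} unchanged, and we do not revisit them.
\end{remark}

\section{Theoretical examples}

We now bound $\delta_1$ and $\delta_2$ in the four models of FXZ. In each
case Theorem~\ref{main}(c) turns the bounds into the strong oracle property.
In the regression models, $X$ is a fixed $n\times p$ design with rows $x_i'$
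and columns $x_{(j)}$, and
\[
M=\max_j n^{-1}\|x_{(j)}\|_2^2,\qquad
\lambda_{\min}=\lambda_{\min}(n^{-1}X_\A'X_\A)>0 .
\]

\subsection{Sparse linear regression}

Let $y=X\bs+\varepsilon$ and $\ell_n(\beta)=\|y-X\beta\|_2^2/(2n)$.

\begin{theorem}\label{linear}
If the $\varepsilon_i$ are independent and
$Ee^{t\varepsilon_i}\le e^{\sigma^2t^2/2}$ for all real $t$, then
\[
\delta_1\le2(p-s)\exp\Big(-\frac{a_1^2n\lambda^2}{2M\sigma^2}\Big),\qquad
\delta_2\le2s\exp\Big(-\frac{n\lambda_{\min}r^2}{2\sigma^2}\Big).
\]
\end{theorem}

This is Theorem 3 of FXZ. Their proof is direct, and we include it only for
completeness.

\subsection{Sparse logistic regression}

Let $\psi(t)=\log(1+e^t)$, let the $y_i$ be independent Bernoulli variables
with means $\psi'(x_i'\bs)$, and let
$\ell_n(\beta)=n^{-1}\sum_i\{\psi(x_i'\beta)-y_ix_i'\beta\}$. Take
$H=n^{-1}\sum_i\psi''(x_i'\bs)x_ix_i'$. In the notation of FXZ, $Q_2=K$,
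$Q_3=\tilde K$ and
$Q_1=\max_j\lambda_{\max}(n^{-1}\sum_i|x_{ij}|\,x_{i\A}x_{i\A}')$.

\begin{theorem}\label{logit}
In the logistic model,
\begin{align*}
\delta_1&\le2s\exp\Big(-\frac nM\min\Big\{\frac2{Q_1^2Q_2^4s^2},
\frac{a_1^2\lambda^2}{2(1+2Q_3)^2}\Big\}\Big)
+2(p-s)\exp\Big(-\frac{a_1^2n\lambda^2}{2M}\Big),\\
\delta_2&\le2s\exp\Big(-\frac n{MQ_2^2}
\min\Big\{\frac2{Q_1^2Q_2^2s^2},\frac{r^2}2\Big\}\Big).
\end{align*}
\end{theorem}

These are the bounds in Theorem 4 of FXZ.

\subsection{Sparse precision matrix estimation}

Let $\hat\Sigma$ be the sample covariance matrix of $n$ independent Gaussian
vectors with $q\times q$ covariance $\Ss=(\Ts)^{-1}$. The parameter is a
symmetric matrix $\Theta$ with unpenalized diagonal. The loss is
$\ell_n(\Theta)=\langle\Theta,\hat\Sigma\rangle-\log\det\Theta$ for positive
definite $\Theta$, and $+\infty$ otherwise. The set $\A$ is the support of
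$\Ts$, and $p$ and $s$ count entries on or above the diagonal. Take
$H=\Ss\otimes\Ss$, and put $K_1=\|\Ss\|_{\ell_\infty}$, $K_2=K$ and
$K_3=\tilde K$. Let $d$ be the largest number of nonzero entries in a row of
$\Ts$.

Like FXZ, we use the following standard bound [see \citet{BL08}]. There are
$C_0,c_0,\nu_0>0$, depending only on $\max_j\sigma^\star_{jj}$, such that
\begin{equation}\label{cov}
\Pr(|\hat\sigma_{jk}-\sigma^\star_{jk}|\ge t)\le C_0e^{-c_0nt^2}
\qquad(0<t\le\nu_0).
\end{equation}

\begin{theorem}\label{gauss}
In the Gaussian model, Theorem~\ref{main} applies, and \eqref{prob} holds with
\[
\eta_0=\min\Big\{\frac1{6K_1K_2d},\frac1{6K_1^3K_2^2d}\Big\},\qquad
T(t)=C_0\exp(-c_0n\min\{t,\nu_0\}^2).
\]
\end{theorem}

When the three arguments of $T$ in \eqref{prob} are at most $\nu_0$, these
bounds are exactly $\delta_1^G$ and $\delta_2^G$ in Theorem 6 of FXZ. Their
use of \eqref{cov} presupposes the same range.

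\subsection{Sparse quantile regression}

Let $y=X\bs+\varepsilon$, where the $\varepsilon_i$ are independent with
densities $f_i$ and distribution functions $F_i$ such that
$F_i(0)=\tau\in(0,1)$. Assume that
$0<f_{\min}\le f_i(t)\le f_{\max}$ for $|t|\le u_0$, with fixed constants
$f_{\min}$, $f_{\max}$ and $u_0$. The loss is
$\ell_n(\beta)=n^{-1}\sum_i\rho_\tau(y_i-x_i'\beta)$, where
$\rho_\tau(t)=t(\tau-I_{\{t\le0\}})$. Put
\[
M_\A=\max_i\frac{\|x_{i\A}\|_2^2}s,\qquad m=\|X_\Ac\|_{\max},\qquad
\gamma=f_{\min}\min\Big\{\lambda_{\min}^{1/2}r,\
\frac{a_1\lambda}{2mf_{\max}}\Big\}.
\]

\begin{theorem}\label{quant}
If $n\ge3$, $(M_\A s)^{1/2}r\le u_0$ and $n\gamma^2\ge4s\log n$, then
\[
\delta_1\le2n^{-s}+2(p-s)\exp\Big(-\frac{a_1^2n\lambda^2}{16m^2}\Big),\qquad
\delta_2\le2\exp\Big(-\frac{f_{\min}^2\lambda_{\min}nr^2}4\Big).
\]
\end{theorem}

\begin{remark}
Theorem 7 of FXZ assumes $(M_\A s)^{1/2}r\le u_0$ and
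$m^2M_\A^2s^2\log n=o(n\lambda^2)$. Its bounds satisfy
\[
\delta_1^Q\ge4n^{-1/2}+2(p-s)\exp\Big(-\frac{a_1^2n\lambda^2}{32m^2}\Big),
\qquad
\delta_2^Q=4\exp\Big(-\frac{f_{\min}^2\lambda_{\min}^2nr^2}{72M_\A s}\Big).
\]
Taking traces shows that $M_\A\ge\lambda_{\min}$, so our bounds are smaller.
If $\lambda_{\min}$ and $m$ are bounded away from zero, then, since
$r>\lambda$, their rate condition implies $n\gamma^2\ge4s\log n$ for large
$n$, and Theorem~\ref{quant} implies their theorem. These two lower bounds are
not in their statement, and we make no claim to recover it without them. The
first is implicit in their derivation of the term $4n^{-1/2}$. The second
holds for standardized columns, where $m\ge1$.
\end{remark}

\section{Technical proofs}

\subsection{Proof of Theorem \ref{main}}\label{pf-main}

Let $B=\{b:\ \|b_\A\|_{\min}\ge a\lambda,\ \|b_\Ac\|_{\max}\le a_2\lambda\}$.
We show that on $E_1$ the step \eqref{step} sends every $b\in B$ to $\bo$.

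By \eqref{pen}, the weights $P'_\lambda(|b_j|)$ vanish on $\A$ and are at
least $a_1\lambda$ on $\Ac$. So $\bo$ pays no penalty, and any $\beta$ that
does at least as well in \eqref{step} satisfies
\[
a_1\lambda\|\beta_\Ac\|_1\ \le\ \ell_n(\bo)-\ell_n(\beta)\ \le\
g'(\bo-\beta)\ \le\ \|g\|_{\max}\|\beta_\Ac\|_1 ,
\]
because $g$ is a subgradient with $g_\A=0$. On $E_1$ this forces
$\beta_\Ac=0$. The chain then gives $\ell_n(\beta)=\ell_n(\bo)$, so
$\beta=\bo$ by uniqueness.

Now (A0) and $E_0$ put $\bi$ in $B$, which gives (a). The event $E_2$ puts
$\bo$ in $B$, which gives (b). Part (c) is the union bound. \qed

\subsection{Proof of Theorem \ref{smooth}}

Let $\Delta$ minimize $\ell_n(\bs+\cdot)$ over the compact cube
$\mathbb C(2K\eta)\subset\mathbb C(R)$. Put $G=\nabla\ell_n(\bs+\Delta)$ and
$\zeta=G-H\Delta$. By (H),
\begin{equation}\label{zeta}
\|\zeta-\nabla\ell_n(\bs)\|_{\max}\le4K^2L\eta^2\le\eta,
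\qquad\text{so}\qquad\|\zeta_\A\|_{\max}\le2\eta .
\end{equation}
Hence the Newton point $\tilde\Delta$, defined by $\tilde\Delta_\Ac=0$ and
\[
\tilde\Delta_\A=\Delta_\A-H_{\A\A}^{-1}G_\A=-H_{\A\A}^{-1}\zeta_\A,
\]
lies in the same cube. Since $\Delta$ is a minimizer,
$0\le G'(\tilde\Delta-\Delta)=-G_\A'H_{\A\A}^{-1}G_\A$, and therefore
$G_\A=0$. By convexity $\bs+\Delta=\bo$, so $G=g$, and the first bound in
\eqref{det} holds. Also $\Delta=\tilde\Delta$, so
$g_\Ac=\zeta_\Ac-H_{\Ac\A}H_{\A\A}^{-1}\zeta_\A$, and \eqref{zeta} gives the
second bound.

By \eqref{det}, $E_1$ holds if
$\eta<\min\{\eta_0,a_1\lambda/(4\tilde K+2)\}$ and
$\|\nabla_\Ac\ell_n(\bs)\|_{\max}<a_1\lambda/2$. Likewise $E_2$ holds if
$\eta<\min\{\eta_0,r/(2K)\}$. Union bounds over the coordinates give
\eqref{prob}. \qed

\subsection{Proof of Theorem \ref{linear}}

Chernoff's bound gives
$\Pr(|v'\varepsilon|\ge t)\le2\exp\{-t^2/(2\sigma^2\|v\|_2^2)\}$. Let $\Pi$
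be the orthogonal projection onto the column space of $X_\A$. For $j\in\Ac$ we
have $g_j=v'\varepsilon$ with $v=-(I-\Pi)x_{(j)}/n$, so $\|v\|_2^2\le M/n$.
For $j\in\A$ we have $\bo_j-\bs_j=v'\varepsilon$ with
$v=X_\A(X_\A'X_\A)^{-1}e_j$, so $\|v\|_2^2\le1/(n\lambda_{\min})$. Take
$t=a_1\lambda$ and $t=r$, respectively, and sum over $j$. \qed

\subsection{Proof of Theorem \ref{logit}}

We use the inequality of \citet{H63}. If the $\xi_i$ are independent and
centered, and each takes values in an interval of length one, then
\begin{equation}\label{hoef}
\Pr(|v'\xi|\ge t)\le2\exp(-2t^2/\|v\|_2^2)\qquad(t>0).
\end{equation}
With $\xi_i=\psi'(x_i'\bs)-y_i$ and $v=x_{(j)}/n$, it allows
$T(t)=2e^{-2nt^2/M}$. Since $|\psi'''|\le1/4$, Taylor's theorem bounds the
$j$th coordinate of the remainder in (H) by
\[
\frac1{8n}\sum_i|x_{ij}|(x_i'\Delta)^2\le\frac{Q_1}8\|\Delta\|_2^2
\le\frac{Q_1s}8\|\Delta\|_{\max}^2 .
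\]
In particular (H) holds with $R=\infty$ and $L=Q_1s/4$, so that
$\eta_0=1/(Q_1Q_2^2s)$. Substitute into \eqref{prob}. \qed

\subsection{Proof of Theorem \ref{gauss}}

The proofs of Theorems \ref{main} and \ref{smooth} apply in the space of
symmetric matrices, with the trace inner product and entrywise norms. The
unpenalized diagonal lies in $\A$, where the weights vanish anyway. The Newton
point is symmetric because $\A$ is symmetric and the map
$H:\Delta\mapsto\Ss\Delta\Ss$ commutes with transposition. The union bounds
need only run over entries on or above the diagonal. Since
$\nabla\ell_n(\Theta)=\hat\Sigma-\Theta^{-1}$, inequality \eqref{cov} supplies
$T$. It remains to check (H).

Let $R=1/(3K_1d)$ and $\Delta\in\mathbb C(R)$. Then
$\|\Ss\Delta\|_{\ell_\infty}\le K_1d\|\Delta\|_{\max}\le1/3$. So
$\Ts+t\Delta$ is invertible for all $t\in[0,1]$, and hence positive definite.
The inverse $W=(\Ts+\Delta)^{-1}$ satisfies
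\[
W=\Ss-\Ss\Delta W=\Ss-W\Delta\Ss .
\]
The first identity gives $\|W\|_{\ell_\infty}\le3K_1/2$. The two together show
that the remainder in (H) is
$\Ss-W-\Ss\Delta\Ss=-\Ss\Delta W\Delta\Ss$. Its entries are bounded by
\[
\|\Ss\Delta W\|_{\ell_\infty}\,\|\Delta\|_{\max}\,\|\Ss\|_{\ell_\infty}
\le\tfrac32K_1^3d\,\|\Delta\|_{\max}^2 .
\]
Thus (H) holds with $L=3K_1^3d/2$, which gives the stated $\eta_0$. \qed

\subsection{Proof of Theorem \ref{quant}}

Write $\langle v,w\rangle_n=v'w/n$ and $\|v\|_n^2=\langle v,v\rangle_n$. Put
$u=X(\bo-\bs)$ and $\mu_i=F_i(u_i)-\tau$. The subgradient has the form
$g=X'z/n$, where $z_i\in[-\tau,1-\tau]$ for all $i$ and
$z_i=I_{\{\varepsilon_i<u_i\}}-\tau$ whenever $\varepsilon_i\ne u_i$. Since
$g_\A=0$, we have $\langle u,z\rangle_n=0$.

\begin{lemma}\label{fit}
Let $v\in\R^n$ be a fixed measurable function of $u$, and let $t\ge\gamma$.
Then
\[
\Pr\big(|\langle v,z-\mu\rangle_n|\ge t\|v\|_n>0\big)\le2e^{-nt^2/4}.
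\]
\end{lemma}

\begin{proof}
The vectors $x_{i\A}$ with $\varepsilon_i=u_i$ span $\R^s$. Otherwise, along a
direction orthogonal to all of them, the loss would be affine near its
restricted minimizer $\bo$, hence constant, contrary to uniqueness. So for
some set $S$ of $s$ rows with $X_{S\A}$ invertible,
\[
u=u^S:=X_\A X_{S\A}^{-1}\varepsilon_S .
\]

Fix such a set $S$ and condition on $\varepsilon_S$, which fixes $u^S$ and
$v^S=v(u^S)$. The variables
$\xi_i=I_{\{\varepsilon_i<u_i^S\}}-F_i(u_i^S)$, $i\notin S$, satisfy the
hypotheses of \eqref{hoef}. Hence
\begin{equation}\label{bad}
\Pr\Big(\Big|\frac1n\sum_{i\notin S}v_i^S\xi_i\Big|\ge\frac t2\|v^S\|_n>0\Big)
\le2e^{-nt^2/2}.
\end{equation}
Almost surely $\varepsilon_i\ne u_i^S$ for all $i\notin S$, so on
$\{u=u^S\}$ we have $\xi_i=z_i-\mu_i$. As $|z_i-\mu_i|\le1$, the terms with
$i\in S$ contribute at most $(s/n)^{1/2}\|v\|_n\le\frac t2\|v\|_n$ to
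$|\langle v,z-\mu\rangle_n|$. The event in the lemma therefore implies the
event in \eqref{bad} for some $S$. There are at most $n^s\le e^{nt^2/4}$
choices of $S$.
\end{proof}

We record one consequence of the design conditions. For $\Delta$ supported on
$\A$,
\begin{equation}\label{design}
\|X\Delta\|_n\le\lambda_{\min}^{1/2}r
\ \Longrightarrow\ \|\Delta\|_2\le r
\ \Longrightarrow\ \|X\Delta\|_{\max}\le(M_\A s)^{1/2}r\le u_0 .
\end{equation}

Let $\gamma/f_{\min}\le\omega\le\lambda_{\min}^{1/2}r$, and suppose that
$\|u\|_n\ge\omega$. With $\theta=\omega/\|u\|_n\le1$, \eqref{design} gives
$|\theta u_i|\le u_0$. Since $F_i$ is monotone,
\[
u_i\mu_i\ge u_i\{F_i(\theta u_i)-\tau\}\ge f_{\min}\theta u_i^2 .
\]
Averaging over $i$ gives
$\langle u,\mu-z\rangle_n=\langle u,\mu\rangle_n\ge f_{\min}\omega\|u\|_n$.
Lemma~\ref{fit} with $v=u$ now yields
\begin{equation}\label{tail}
\Pr(\|u\|_n\ge\omega)\le2\exp(-nf_{\min}^2\omega^2/4).
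\end{equation}

If $E_2$ fails, then $\|\bo-\bs\|_2\ge r$, so
$\|u\|_n\ge\lambda_{\min}^{1/2}r$. The bound on $\delta_2$ is \eqref{tail}
with $\omega=\lambda_{\min}^{1/2}r$.

For $\delta_1$, take $\omega=\gamma/f_{\min}$. Outside an event of probability
at most $2e^{-n\gamma^2/4}\le2n^{-s}$, we have $\|u\|_n<\gamma/f_{\min}$. Then
$|\mu_i|\le f_{\max}|u_i|$ by \eqref{design}, and so for every $j\in\Ac$,
\[
|\langle x_{(j)},\mu\rangle_n|\le mf_{\max}\|u\|_n<a_1\lambda/2 .
\]
Next apply Lemma~\ref{fit} with $v=x_{(j)}$ and
$t=a_1\lambda/(2m)\ge\gamma$. Since $\|x_{(j)}\|_n\le m$, it gives
$|\langle x_{(j)},z-\mu\rangle_n|<a_1\lambda/2$ outside an event of
probability at most $2\exp\{-a_1^2n\lambda^2/(16m^2)\}$. The two bounds add to
$|g_j|=|\langle x_{(j)},z\rangle_n|<a_1\lambda$, and a union bound over
$j\in\Ac$ finishes the proof. \qed

\begin{thebibliography}{99}

\bibitem[Attias et~al.(2018)]{AHKS18}
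Attias, I., Hanneke, S., Kontorovich, A. and Sadigurschi, M. (2018).
Agnostic sample compression schemes for regression. arXiv:1810.01864.

\bibitem[Bertsekas(1975)]{B75}
Bertsekas, D. P. (1975). Necessary and sufficient conditions for a penalty
method to be exact. \emph{Math. Programming} \textbf{9} 87--99.

\bibitem[Bickel and Levina(2008)]{BL08}
Bickel, P. J. and Levina, E. (2008). Regularized estimation of large
covariance matrices. \emph{Ann. Statist.} \textbf{36} 199--227.

\bibitem[Fan and Li(2001)]{FL01}
Fan, J. and Li, R. (2001). Variable selection via nonconcave penalized
likelihood and its oracle properties. \emph{J. Amer. Statist. Assoc.}
\textbf{96} 1348--1360.

\bibitem[Fan et~al.(2018)]{FLSZ18}
Fan, J., Liu, H., Sun, Q. and Zhang, T. (2018). I-LAMM for sparse learning:
Simultaneous control of algorithmic complexity and statistical error.
\emph{Ann. Statist.} \textbf{46} 814--841.

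\bibitem[Fan, Xue and Zou(2014)]{FXZ14}
Fan, J., Xue, L. and Zou, H. (2014). Strong oracle optimality of folded
concave penalized estimation. \emph{Ann. Statist.} \textbf{42} 819--849.

\bibitem[Friedlander and Tseng(2007)]{FT07}
Friedlander, M. P. and Tseng, P. (2007). Exact regularization of convex
programs. \emph{SIAM J. Optim.} \textbf{18} 1326--1350.

\bibitem[Hoeffding(1963)]{H63}
Hoeffding, W. (1963). Probability inequalities for sums of bounded random
variables. \emph{J. Amer. Statist. Assoc.} \textbf{58} 13--30.

\bibitem[Kapetanios, Sarafidis and Ventouri(2026)]{KSV26}
Kapetanios, G., Sarafidis, V. and Ventouri, A. (2026). Model selection in
high-dimensional linear regression using boosting with multiple testing.
arXiv:2602.19705.

\bibitem[Koenker and Bassett(1978)]{KB78}
Koenker, R. and Bassett, G. (1978). Regression quantiles.
\emph{Econometrica} \textbf{46} 33--50.

\bibitem[Li et~al.(2014)]{LSRC14}
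Li, Y.-H., Scarlett, J., Ravikumar, P. and Cevher, V. (2014). Sparsistency of
$\ell_1$-regularized $M$-estimators. arXiv:1410.7605.

\bibitem[Littlestone and Warmuth(1986)]{LW86}
Littlestone, N. and Warmuth, M. (1986). Relating data compression and
learnability. Technical report, Univ. California, Santa Cruz.

\bibitem[Ravikumar et~al.(2011)]{RWRY11}
Ravikumar, P., Wainwright, M. J., Raskutti, G. and Yu, B. (2011).
High-dimensional covariance estimation by minimizing $\ell_1$-penalized
log-determinant divergence. \emph{Electron. J. Stat.} \textbf{5} 935--980.

\bibitem[Tan, Wang and Zhou(2022)]{TWZ22}
Tan, K. M., Wang, L. and Zhou, W.-X. (2022). High-dimensional quantile
regression: Convolution smoothing and concave regularization.
\emph{J. R. Stat. Soc. Ser. B} \textbf{84} 205--233.

\bibitem[Wang, Wu and Li(2012)]{WWL12}
Wang, L., Wu, Y. and Li, R. (2012). Quantile regression for analyzing
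heterogeneity in ultra-high dimension. \emph{J. Amer. Statist. Assoc.}
\textbf{107} 214--222.

\bibitem[Zhang(2010)]{Z10}
Zhang, C.-H. (2010). Nearly unbiased variable selection under minimax concave
penalty. \emph{Ann. Statist.} \textbf{38} 894--942.

\bibitem[Zou and Li(2008)]{ZL08}
Zou, H. and Li, R. (2008). One-step sparse estimates in nonconcave penalized
likelihood models. \emph{Ann. Statist.} \textbf{36} 1509--1533.

\end{thebibliography}
\end{document}
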